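# Curvature of direct images without a Kähler fibration: an index bound, and rigidity in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the curvature of $p_*(K_{\mathcal X/S}\otimes\mathcal E)$ as a minimum, for an arbitrary proper holomorphic submersion $p$. Suppose $\mathcal E$ is Nakano semipositive. If the fibre $X$ is bimeromorphic to a Kähler manifold, the Nakano form of the direct image has at most $h^2(X,K_X\otimes\mathcal E)$ negative eigenvalues. If $X$ is a non-Kähler surface, it has none. For fibrewise Nakano positive bundles of any rank, we prove an exact geodesic-curvature formula and a rigidity theorem for flat direct images. Examples show that these results are sharp.

## 1. Introduction

Let $p:\mathcal X\to S$ be a proper holomorphic submersion with connected fibres $X_t$ of dimension $n\ge1$, over a connected manifold of dimension $m\ge1$. Let $(\mathcal E,h)$ be a Hermitian holomorphic bundle of rank $r$ on $\mathcal X$, and put $F=K_{\mathcal X/S}\otimes\mathcal E$.

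As in [LY], we assume that $h^0(X_t,F)$ is constant. Then $E=p_*F$ is a vector bundle with metric
$$(u,v)=\int_{X_t}\langle u,v\rangle,\qquad \langle u,v\rangle=(\sqrt{-1})^{n^2}\{u,v\}_h .$$
Fix $s\in S$ and write $X=X_s$. For $\xi=\sum\partial_i\otimes u_i\in T_sS\otimes E_s$, let $\Theta(\xi)=\sum(R^E_{i\bar j}u_i,u_j)$ be the Nakano curvature form of $E$.

### Known results

Call $p$ a *Kähler fibration* if some closed real $(1,1)$-form on $\mathcal X$ is positive on the fibres.

* **Positivity.** For Kähler fibrations, $E$ is Nakano semipositive if $\mathcal E$ is. This is due to Berndtsson [B1] for $r=1$ and to Mourougane–Takayama [MT] in general.
* **Formulas.** Liu–Yang [LY, Theorems 1.1, 1.6] computed $\Theta$ for arbitrary $(\mathcal E,h)$. Wang [Wa] and Choi–Schumacher [CS] treated higher direct images, and Varolin [Va] allowed $h^0$ to jump. All these formulas are stated for Kähler fibrations.
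* **Geodesic form.** For a fibrewise positive *line bundle*, Berndtsson [B2, Theorem 1.2] wrote $\Theta$ as geodesic curvature plus a nonnegative resolvent term. Extensions to higher direct images are in [Na, BPW]. A geodesic form in higher rank is anticipated in [LY, Remark 1.4(3)].
* **Rigidity.** For semipositive, fibrewise positive bundles, flatness of $E\neq0$ forces the family to move by automorphisms in two known cases. One is $r=1$ [B2]. The other is a family of projectively flat metrics on a fixed bundle over a fixed manifold [LY, Theorem 1.8].

### Results of this paper

We use coordinates $(t^i,z^a)$ with $p(t,z)=t$. Capital indices run over both kinds, and repeated indices are summed. Let $R_{A\bar B}$ be the curvature of $\mathcal E$, and put $R(Z,Z')=\langle R_{A\bar B}Z^A,Z'^B\rangle$.

A *lift* of $\xi$ is a smooth section $Z=u_i\partial_i+Z^a\partial_a$ of $T\mathcal X\otimes F$ over $X$. Since the $u_i$ are holomorphic, $\bar\partial Z$ lies in $A^{0,1}(X,T_X\otimes F)$. On this space there is a density-valued Hermitian form that needs no metric on $X$:
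$$q(\eta,\eta')=\langle\eta^a_{\bar b},\eta'^{\,b}_{\bar a}\rangle .$$
For a Hermitian metric $\omega$ on $X$, define
$$\mathcal I(Z)=\int_X\big(R(Z,Z)+q(\bar\partial Z,\bar\partial Z)\big),\qquad 
\mathcal D_\omega(Z)=\int_XR(Z,Z)+\|\bar\partial Z\|_\omega^2 .$$

**Theorem 1 (minimum principle).** *Let $(\mathcal E,h)$ be arbitrary. The following minima, taken over all lifts of $\xi$, are attained.*

*(a) For every $p$, $\ \Theta(\xi)=\min\mathcal I(Z)$.*

*(b) If $\omega$ is a Kähler form on the single fibre $X$, then*
$$\Theta(\xi)=\min\mathcal D_\omega(Z)-\|\Phi_\omega(\xi)\|^2 .$$
*Here $\Phi_\omega:T_sS\otimes E_s\to H^2(X,K_X\otimes\mathcal E)$ is the linear map obtained by contracting the Kodaira–Spencer class with $\omega$ (see §3). It vanishes if $\omega$ extends to a closed real $(1,1)$-form near $X$.*

The identity behind (a) is Berndtsson's computation [B2, (2.1)], written for any rank and base; compare also [Va]. It contains the main formula of [LY]. The principal new result is the next one.

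**Theorem 2 (positivity without a Kähler fibration).** *Suppose that $\mathcal E$, as a bundle on $\mathcal X$, is Nakano semipositive at the points of $X$.*

*(a) If $X$ is bimeromorphic to a compact Kähler manifold, then $\Theta$ has at most $h^2(X,K_X\otimes\mathcal E)$ negative eigenvalues. In particular, $E$ is Nakano semipositive at $s$ if this number is zero.*

*(b) If $X$ is a non-Kähler surface, then $\Theta(\xi)=\min\mathcal D_\omega(Z)\ge0$ for every Hermitian metric $\omega$.*

For surfaces, $h^2(X,K_X\otimes\mathcal E)=h^0(X,\mathcal E^*)$, and holomorphic sections of the Griffiths seminegative bundle $\mathcal E^*|_X$ are parallel. So the theorem of Berndtsson and Mourougane–Takayama holds for **every** family of compact complex surfaces, except possibly at Kähler fibres on which $(\mathcal E,h)$ has a trivial flat summand. For trivial $\mathcal E$ and Kähler $X$, part (a) reduces to classical Hodge theory.

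Now suppose that $\mathcal E|_X$ is Nakano positive. Near $X$ there is then a unique section $V_i=V_i^A\partial_A$ of $T\mathcal X\otimes\operatorname{End}\mathcal E$ with
$$V_i^j=\delta_i^j\,\mathrm{Id},\qquad R_{A\bar b}V_i^A=0\quad(1\le b\le n).$$
Define the *geodesic curvature* and the *Kodaira–Spencer form* by
$$C_{i\bar j}=R_{A\bar j}V_i^A,\qquad \mu_i=\bar\partial V_i|_X .$$
Give $X$ the Kähler form $\omega=\frac{\sqrt{-1}}{r}\operatorname{tr}R|_X$. Let $\mathsf N$ be the positive endomorphism of $T_X\otimes F$ representing the form $R(\cdot,\cdot)$.

**Theorem 3 (geodesic form in every rank).** *Let $\mathcal E|_X$ be Nakano positive. Put $\eta=\sum\mu_iu_i$ and $\Box=\bar\partial\,\mathsf N^{-1}\bar\partial^*+\bar\partial^*\bar\partial$. Then*
$$\Theta(\xi)=\int_X\langle C_{i\bar j}u_i,u_j\rangle+\big((1+\Box)^{-1}\eta,\eta\big).$$

For $r=1$ we have $\mathsf N=1$, and this is Berndtsson's formula. Schur complements such as $C$ appear in the lower bounds of [Wa, Va]. The exact remainder is the new point, and it yields the following rigidity theorem.

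**Theorem 4 (rigidity).** *Let $\mathcal E$ be Nakano semipositive on $\mathcal X$ and Nakano positive on each fibre. Assume that*

*(G) the evaluation map $p^*E\to F$ is onto at some point.*

*Then the following are equivalent, with (ii) and (iii) understood over each coordinate chart of $S$.*

*(i) $E$ is flat.*

*(ii) $C_{i\bar j}=0$, and the $V_i$ are holomorphic on the total space.*

*(iii) There are holomorphic first-order differential operators $P_i$ on $F$, with symbols $\sigma_i$ lifting $\partial_i\otimes\mathrm{Id}$, such that $\partial_A\langle\sigma_i^Af,g\rangle=\langle P_if,g\rangle$ for all local holomorphic sections $f,g$ of $F$.*

*These conditions imply that $p$ is a holomorphic fibre bundle. If in addition $H^0(X_t,T_{X_t}\otimes\operatorname{End}_0\mathcal E)=0$ for one $t$, then $(\mathcal X,\mathcal E,h)$ is a product locally over $S$.*

Here $\operatorname{End}_0$ denotes trace-free endomorphisms. Neither projective flatness nor triviality of the family is assumed. The case treated in [LY] is recovered in §6 without (G).

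Following Demailly, call $\mathcal E$ *$k$-positive* if $R$ is positive on nonzero tensors of rank at most $k$.

**Theorem 5 (sharpness).**

*(a) The bound in Theorem 2(a) is attained for all $n$ and $r$.*

*(b) For every $n\ge4$, Theorem 2(a) is false without its hypothesis on $X$.*

*(c) For every $p$ with $\mathcal X$ and $S$ projective, there is an $(n+m-1)$-positive $\mathcal E$ such that $E$ admits no Nakano semipositive metric.*

*(d) In Theorem 4, (G) cannot be replaced by $E\ne0$: the direct image can be a flat line bundle while the Kodaira–Spencer map is nowhere zero.*

*(e) Conditions (G) and (i) do not imply that $(\mathcal X,\mathcal E,h)$ is locally a product.*

I do not know whether the bound in Theorem 2(a) holds for all three-dimensional fibres.

## 2. The basic identity

Fix coordinates $t$ on $S$, and use $dt^1\wedge\dots\wedge dt^m$ to identify $K_{\mathcal X/S}$ with $K_{\mathcal X}$. In a chart, a section of $F$ is represented by its $\mathcal E$-valued coefficient. The Chern connection of $\mathcal E$ acts on coefficients and satisfies
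$$\partial_A\langle f,g\rangle=\langle\nabla_Af,g\rangle+\langle f,\partial_{\bar A}g\rangle,\qquad R_{A\bar B}=[\nabla_A,\partial_{\bar B}].$$

For a section $Z$ of $T\mathcal X\otimes F\cong\Omega^{n+m-1}_{\mathcal X}\otimes\mathcal E$, put $\operatorname{div}Z=\nabla_AZ^A$. This is the $(1,0)$ covariant exterior derivative $\nabla'Z$, so it is globally defined. Commuting derivatives gives
$$\partial_{\bar B}\operatorname{div}Z=\nabla_A\partial_{\bar B}Z^A-R_{A\bar B}Z^A. \tag{1}$$
For $w\in A^0(X,T_X\otimes F)$ we write $\delta w=\nabla_aw^a$.

If $W^A\partial_A$ is a vector field with values in relative densities, then
$$\partial_i\int_{X_t}W^i=\int_{X_t}\partial_AW^A. \tag{2}$$
Indeed, a partition of unity reduces this to a field supported in a chart, where $\int\partial_aW^a=0$. The conjugate formula holds for $(0,1)$ fields.

Extend the $u_i$ to local holomorphic sections of $E$. Extend a lift $Z$ smoothly to a neighbourhood of $X$, keeping $Z^i=u_i$. Let $\Pi$ be the fibrewise orthogonal projection onto holomorphic sections, and let $D$ be the Chern connection of $E$.

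**Lemma 6.** *With $\nu=\operatorname{div}Z$, we have $\Pi\nu=\sum D_iu_i$ and*
$$\Theta(\xi)=\mathcal I(Z)-\|\nu-\Pi\nu\|^2. \tag{3}$$

*Proof.* Let $v$ be a holomorphic section of $E$. Formula (2) for $W^A=\langle Z^A,v\rangle$ gives $\partial_i(u_i,v)=(\nu,v)$. This proves the first claim. Consequently
$$\partial_{\bar j}(\nu,u_j)=\partial_{\bar j}(D_iu_i,u_j)=-\Theta(\xi)+\|\Pi\nu\|^2 .$$
The conjugate of (2), applied to $\langle\nu,Z^B\rangle\partial_{\bar B}$, gives
$$\partial_{\bar j}(\nu,u_j)=\int_X\langle\partial_{\bar B}\nu,Z^B\rangle+\|\nu\|^2 .$$
Finally take $W^A=\langle\partial_{\bar B}Z^A,Z^B\rangle$. The $Z^i$ are holomorphic, so $W^i=0$. For the same reason, only fibre indices contribute to $\langle\partial_{\bar B}Z^A,\partial_{\bar A}Z^B\rangle$. Thus (1) and (2) give
$$0=\int_X\langle\partial_{\bar B}\nu,Z^B\rangle+\mathcal I(Z).$$
The three displayed equations imply (3). ∎

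The same calculation with no $t$-variables gives, for any Hermitian holomorphic bundle on any compact complex manifold,
$$\int\big(R(w,w)+q(\bar\partial w,\bar\partial w)\big)=\|\delta w\|^2. \tag{4}$$

Let $\omega=\sqrt{-1}\,g_{a\bar b}\,dz^a\wedge d\bar z^b$ be any Hermitian metric on $X$. Define $F$-valued forms
$$w^\flat=g_{a\bar b}w^a\,d\bar z^b,\qquad \eta^\flat=g_{a\bar c}\,\eta^a_{\bar b}\,d\bar z^b\wedge d\bar z^c .$$
Then
$$\delta w=-\bar\partial^*w^\flat,\qquad q(\eta,\eta)=|\eta|^2-|\eta^\flat|^2. \tag{5}$$
The first identity follows from $(\delta w,f)=-\int\langle w^a,\partial_{\bar a}f\rangle$. For the second, use coordinates orthonormal at a point, in which $|\eta^\flat|^2=\sum_{a<b}|\eta^a_{\bar b}-\eta^b_{\bar a}|^2$.

**Proof of Theorem 1(a).** By (3), $\Theta(\xi)\le\mathcal I(Z)$, with equality exactly when $\nu|_X$ is holomorphic. Replacing $Z$ by $Z+w$ replaces $\nu|_X$ by $\nu-\bar\partial^*w^\flat$. The Hodge decomposition for $\bar\partial$ holds on every compact Hermitian manifold, so we can solve $\bar\partial^*w^\flat=\nu-\Pi\nu$. The resulting lift gives equality. ∎

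By (1), a minimizing lift satisfies
$$\nabla_a\partial_{\bar b}Z^a=R_{A\bar b}Z^A\quad\text{on }X. \tag{6}$$

**Relation to [LY].** Under $T_X\otimes K_X\cong\Omega^{n-1}_X$, the condition $\eta^\flat=0$ says that the $(n-1,1)$-form $\eta$ is primitive. For lifts with $\bar\partial Z$ primitive, (3) is the "negative form" of [LY, Theorem 1.1].

Next, let $v_i$ be any smooth vector fields along $X$ lifting $\partial_i$. Taking $Z=\sum v_i\otimes u_i$ gives, for every $p$,
$$\Theta(\xi)\le\int_X\Big\langle\Big(R_{A\bar B}v_i^A\overline{v_j^B}+\partial_{\bar b}v_i^a\,\overline{\partial_{\bar a}v_j^b}\Big)u_i,u_j\Big\rangle .$$
The case of holomorphic $v_i$ is the negativity theorem [LY, Theorem 1.5].

## 3. Fibres bimeromorphic to Kähler manifolds

We prove Theorems 1(b) and 2(a) together. The choice of $w$ below adapts [B2, Lemma 2.1].

Choose a modification $\pi:Y\to X$ with $(Y,\omega)$ a compact Kähler manifold. For Theorem 1(b), take $Y=X$. Only the fibre is modified, and $Y$ need not deform with $X$. Put $F_Y=K_Y\otimes\pi^*\mathcal E$. Let $U\subset Y$ be a dense Zariski open set on which $\pi$ is an isomorphism, and identify $U$ with its image.

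**Step 1: the map $\Phi_\omega$.** For a lift $Z$, regard
$$\eta=\bar\partial Z,\qquad \beta=R_{A\bar b}Z^A\,d\bar z^b$$
as $\mathcal E$-valued forms on $X$ of types $(n-1,1)$ and $(n,1)$. They pull back to smooth forms
$$\eta\in A^{0,1}(Y,T_Y\otimes F_Y),\qquad\beta\in A^{0,1}(Y,F_Y).$$

Since $\omega$ is closed, $(\bar\partial w)^\flat=\bar\partial(w^\flat)$ for every local section $w$ of $T_Y\otimes F_Y$. The form $\eta$ is locally $\bar\partial$-exact, so $\eta^\flat$ is $\bar\partial$-closed. Changing the lift changes $\eta^\flat$ by a $\bar\partial$-exact form. Hence the harmonic part
$$\Phi_\omega(\xi):=H\eta^\flat\in H^2(Y,F_Y)$$
depends only on $\xi$, and it is linear in $\xi$.

**Step 2: an identity on $Y$.** Take $Z$ minimizing $\mathcal I$. Equation (6) reads $\nabla_a\eta^a_{\bar b}=\beta_{\bar b}$. This is independent of coordinates, since it says $\nabla'\eta=\pm\beta$. It holds on $U$, hence on $Y$.

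For $w\in A^0(Y,T_Y\otimes F_Y)$, Stokes' theorem applied to $\langle\eta^a_{\bar b},w^b\rangle\partial_a$ therefore gives
$$\int_Y\big(\langle\beta_{\bar b},w^b\rangle+q(\eta,\bar\partial w)\big)=0 .$$
On $U$ we have $\langle\beta_{\bar b},w^b\rangle=R(Z,w)$. Expanding and using (4) on $Y$, we obtain
$$\int_UR(Z+w,Z+w)+\int_Yq(\eta+\bar\partial w,\eta+\bar\partial w)=\Theta(\xi)+\|\delta w\|^2 .$$
Every integrand in this expansion extends smoothly to $Y$.

**Step 3: the choice of $w$.** Let $G$ be the Green operator of the $\bar\partial$-Laplacian on $Y$, and choose $w^\flat=-\bar\partial^*G\eta^\flat$. Then $\delta w=0$ and $(\eta+\bar\partial w)^\flat=H\eta^\flat$. By (5),
$$\Theta(\xi)=\int_UR(Z+w,Z+w)+\|\eta+\bar\partial w\|^2-\|\Phi_\omega(\xi)\|^2. \tag{7}$$

**Proof of Theorem 2(a).** The first integrand in (7) is nonnegative, so $\Theta\ge0$ on $\ker\Phi_\omega$. The number of negative eigenvalues is therefore at most $h^2(Y,F_Y)$.

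For a modification of compact complex manifolds, $\pi_*\mathcal O_Y=\mathcal O_X$ and $R^k\pi_*\mathcal O_Y=0$ for $k>0$. Together with Serre duality, this gives $h^2(Y,F_Y)=h^2(X,K_X\otimes\mathcal E)$. ∎

**Proof of Theorem 1(b).** Here $Y=X$. For any lift $Z'$, part (a) and (5) give
$$\mathcal D_\omega(Z')=\mathcal I(Z')+\|(\bar\partial Z')^\flat\|^2\ge\Theta(\xi)+\|\Phi_\omega(\xi)\|^2 .$$
By (7), equality holds for $Z'=Z+w$.

Suppose that $\omega$ extends to a closed form with coefficients $g_{A\bar B}$. Choose the lift determined by $g_{A\bar c}Z^A=0$. Locally on $X$,
$$(\bar\partial Z)^\flat=\bar\partial\big(g_{a\bar c}Z^a\,d\bar z^c\big)=-\bar\partial\big(g_{i\bar c}u_i\,d\bar z^c\big)=0,$$
because $\partial_{\bar b}g_{i\bar c}$ is symmetric in $b$ and $c$. So $\Phi_\omega=0$. ∎

## 4. Non-Kähler surfaces

Here the maximum principle replaces the Kähler condition.

**Lemma 7.** *Let $\mathcal G$ be a Nakano semipositive bundle on a compact connected Hermitian manifold. Put $Lf=g^{a\bar b}\partial_{\bar b}\nabla_af$ for smooth sections $f$ of $\mathcal G$. Then $L$ is elliptic of index zero, and its kernel is the space of parallel sections.*

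*Proof.* The principal symbol of $L$ is a constant multiple of that of $\nabla^*\nabla$, which gives the first claim. If $Lf=0$, then
$$g^{a\bar b}\partial_a\partial_{\bar b}|f|^2=|\nabla'f|^2+|\bar\partial f|^2+\langle g^{a\bar b}R_{a\bar b}f,f\rangle\ge0 .$$
By Hopf's maximum principle, $|f|$ is constant. Hence $\nabla f=0$. The converse is clear. ∎

We use two classical facts.

* Every Hermitian metric on a compact complex surface is conformal to one with $\partial\bar\partial\omega=0$ [Ga].
* A non-Kähler compact complex surface has odd $b_1$, and then $h^{0,1}=h^{1,0}+1$ [BHPV, Chapter IV, §§2–3].

**Lemma 8.** *Let $X$ be a non-Kähler surface, let $\partial\bar\partial\omega=0$, and let $\mathcal G$ be Nakano semipositive on $X$. Then every $\mathcal G$-valued $(2,2)$-form equals $\omega\wedge\bar\partial w$ for some $w\in A^{1,0}(X,\mathcal G)$ with $\nabla'w=0$.*

*Proof.* The parallel sections span a trivial subbundle. This gives a $\nabla$-invariant orthogonal splitting $\mathcal G=\mathcal O^k\oplus\mathcal G'$, where $\mathcal G'$ has no nonzero parallel section. We treat the summands separately.

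For a section $f$, the form $w=\nabla'f$ is $\nabla'$-closed, and $\omega\wedge\bar\partial w$ is a nonzero constant times $(Lf)\,\omega^2$. On $\mathcal G'$, the operator $L$ is injective of index zero, hence onto. This settles $\mathcal G'$.

On $\mathcal O$, Lemma 7 shows that the image of $f\mapsto\omega\wedge\bar\partial\partial f$ has codimension one. Since $\partial\bar\partial\omega=0$, this image consists of the forms with integral zero. It remains to find a $\partial$-closed $(1,0)$-form $\alpha$ with $\int\omega\wedge\bar\partial\alpha\ne0$. This is classical, and we recall the argument.

Suppose there is none. Then any $\partial$-closed $\alpha$ can be changed to $\alpha'=\alpha+\partial f$ with $d\alpha'=\bar\partial\alpha'$ primitive. Primitive $(1,1)$-forms are anti-self-dual, so
$$0=\int_Xd\alpha'\wedge\overline{d\alpha'}=-\|d\alpha'\|^2 .$$
Thus $\alpha'$ is holomorphic. Conjugating, every class in $H^{0,1}(X)$ contains the conjugate of a holomorphic form. This gives $h^{0,1}\le h^{1,0}$, a contradiction. ∎

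**Proof of Theorem 2(b).** The functional $\mathcal D_\omega$ depends only on the conformal class of $\omega$, so assume $\partial\bar\partial\omega=0$. Identify $T_X\otimes F$ with $\Omega^1_X\otimes\mathcal E$ by $w\mapsto w^1dz^2-w^2dz^1$. Then $\delta=\nabla'$, and $\eta^\flat=0$ means $\omega\wedge\eta=0$.

Let $Z$ minimize $\mathcal I$. Lemma 8 gives $w$ with $\delta w=0$ and $\omega\wedge(\bar\partial Z+\bar\partial w)=0$. By (3) and (5),
$$\Theta(\xi)=\mathcal I(Z+w)=\mathcal D_\omega(Z+w)\ge0 .$$
Since $\mathcal D_\omega\ge\mathcal I\ge\Theta(\xi)$ on all lifts, this value is the minimum of $\mathcal D_\omega$. ∎

## 5. The geodesic form

**Proof of Theorem 3.** The form $\omega$ is the restriction of a closed form on $\mathcal X$, so $\Phi_\omega=0$. The lift $Z=\sum V_iu_i$ satisfies
$$\bar\partial Z=\eta,\qquad R(Z,Z)=\langle C_{i\bar j}u_i,u_j\rangle,\qquad R(Z,w)=0\ \text{ for vertical }w .$$
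Theorem 1(b) therefore gives
$$\Theta(\xi)=\int_X\langle C_{i\bar j}u_i,u_j\rangle+\min_w\big[(\mathsf Nw,w)+\|\eta+\bar\partial w\|^2\big].$$

The operator $\Box$ is elliptic, self-adjoint and nonnegative. Put $\zeta=(1+\Box)^{-1}\eta$. Since $\bar\partial\eta=0$, we have $(1+\bar\partial\bar\partial^*)\bar\partial\zeta=0$, and so $\bar\partial\zeta=0$.

Put $w_0=-\mathsf N^{-1}\bar\partial^*\zeta$. Then $\eta+\bar\partial w_0=\zeta$, and hence $\mathsf Nw_0+\bar\partial^*(\eta+\bar\partial w_0)=0$. This is the Euler–Lagrange equation of the convex functional in brackets. Its minimum is therefore
$$(\mathsf N^{-1}\bar\partial^*\zeta,\bar\partial^*\zeta)+\|\zeta\|^2=(\zeta,\eta).\qquad∎$$

To explain the name, take a real path $h_t$ of Nakano positive metrics on a fixed bundle, and put $\psi=h^{-1}\dot h$. The equation $C=0$ becomes
$$\dot\psi+(\nabla_a\psi)V^a=0,\qquad\text{where }R_{a\bar b}V^a=\partial_{\bar b}\psi .$$
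It prescribes the acceleration as a quadratic function of the velocity. For $h=e^{-\varphi}$ it is the usual geodesic equation $\ddot\varphi=|\bar\partial\dot\varphi|^2$.

**Corollary 9.** *In Theorem 3, suppose also that $\mathcal E$ is Nakano semipositive at the points of $X$, and that $F|_X$ is generically generated by its sections. Then $\det E$ has strictly positive curvature in every direction of $T_sS$ with nonzero Kodaira–Spencer class.*

*Proof.* Both terms in Theorem 3 are nonnegative. If $\operatorname{tr}R^E_{1\bar1}=0$, it follows that $\mu_1u=0$ for all $u\in E_s$, so $\mu_1=0$. Then $\frac1r\operatorname{tr}V_1$ is a holomorphic lift of $\partial_1$ along $X$, and the Kodaira–Spencer class of $\partial_1$ vanishes. ∎

## 6. Flat direct images

**Proof of Theorem 4.** Define $P_if=\operatorname{div}(V_if)$. For holomorphic $f$, equation (1) gives
$$\partial_{\bar B}P_if=\nabla_a\partial_{\bar B}(V_i^af)-R_{A\bar B}V_i^Af. \tag{8}$$

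*(i) ⇒ (ii).* We follow the rank-one strategy of [B2]. Let $u$ be a local holomorphic section of $E$. Apply Theorem 3 to $\partial_i\otimes u$ on each fibre. Both terms are nonnegative, so $\mu_iu=0$ and $R(V_iu,V_iu)=0$, with no sum over $i$. Since $R$ is semipositive, $R_{A\bar B}V_i^Au=0$ for all $B$.

By (8), $P_iu$ is holomorphic on the fibres. Lemma 6 then gives $P_iu=D_iu$. As $E$ is flat, $D_iu$ is a holomorphic section of $E$, so $\partial_{\bar j}P_iu=0$ as well.

Because $\mu_iu=0$, we can write $\bar\partial(V_iu)=\sum d\bar t^j\otimes w_j$. Each $w_j$ is vertical, globally defined on the fibres, and holomorphic along them. Equation (8) with $B=j$ says that $\delta w_j=0$. By (4), $\int_{X_t}R(w_j,w_j)=0$, and fibrewise positivity forces $w_j=0$.

We have shown, without using (G), that
$$(\bar\partial V_i)u=0,\qquad C_{i\bar j}u=0\qquad\text{for all sections }u\text{ of }E. \tag{9}$$
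By (G), these sections generate $F$ on a dense open set. This proves (ii).

*(ii) ⇒ (iii).* By (8), $P_i$ sends holomorphic sections to holomorphic sections. It involves only $(1,0)$-derivatives, so its coefficients are holomorphic. Its symbol is $V_i$, and the required identity is the compatibility of $\nabla$ with $h$.

*(iii) ⇒ (i).* For holomorphic sections $u,v$ of $E$, formula (2) gives $\partial_i(u,v)=(P_iu,v)$. So $D_iu=P_iu$ is holomorphic, and $E$ is flat.

*Local triviality.* Under (ii), the vector fields $\frac1r\operatorname{tr}V_i$ are holomorphic lifts of the $\partial_i$. Since $p$ is proper, composing their flows trivializes $p$ locally.

*The product statement.* The trace-free parts of the $V_i$ form a holomorphic section of $p^*\Omega^1_S\otimes T_{\mathcal X/S}\otimes\operatorname{End}_0\mathcal E$. By the extra hypothesis and semicontinuity, this section vanishes over an open subset of $S$, hence everywhere.

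So the $V_i$ are ordinary vector fields whose contraction with the curvature is zero. They span the kernel of the closed form $\operatorname{tr}R$. Thus $[V_i,V_j]$ lies in this kernel, and being vertical it is zero. The flows identify the family locally with $X\times B$, for a ball $B$, in such a way that $V_i=\partial_i$.

The contraction of the curvature with any vector tangent to $B$ vanishes. Parallel transport along $B$ therefore identifies $(\mathcal E,h,\nabla)$ with the pull-back of its restriction to $X$. This identification preserves $\nabla^{0,1}$, so it is holomorphic. ∎

**The projectively flat case.** In [LY, Theorem 1.8], $\mathcal X=X\times\mathbb D$, the holomorphic bundle $\mathcal E$ is pulled back from $X$, and $R_{a\bar b}=g_{a\bar b}\,\mathrm{Id}$. Write $\nabla_t=\partial_t+\psi$.

Then $\partial_{\bar b}\nabla_a\psi=-\partial_tR_{a\bar b}$ is scalar. Lemma 7, applied to the fibrewise flat bundle $\operatorname{End}_0\mathcal E$, shows that the trace-free part of $\psi$ is parallel on each fibre. Hence $R_{t\bar b}=-\partial_{\bar b}\psi$ is scalar, and so is $V$.

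If $E\ne0$ is flat, (9) now shows that $V$ is holomorphic. Since $R_{A\bar b}V^A=0$, parallel transport lifts its flow along rays of $\mathbb D$ to holomorphic isometries between the bundles $\mathcal E|_{X_t}$. This is the conclusion of [LY], with the generating vector field allowed to depend on $t$.

## 7. Examples: proof of Theorem 5

We use Nakano's vanishing theorem: on a compact Kähler manifold, $H^k(K\otimes\mathcal G)=0$ for $k>0$ if $\mathcal G$ is Nakano positive.

### (a) Tori

For a small $n\times n$ matrix $\tau$, let
$$T_\tau=\mathbb C^n/\{\lambda+\tau\bar\lambda:\lambda\in\mathbb Z[\sqrt{-1}]^n\}.$$
The squared norm of $dz^1\wedge\dots\wedge dz^n$ is a constant times $\det(1-\tau\bar\tau)$. So the curvature of $p_*K_{\mathcal X/S}$ at $0$ is
$$\operatorname{tr}(\tau\bar\tau)=\sum\tau_{ab}\overline{\tau_{ba}} .$$
This form is positive on symmetric matrices and negative on skew ones. For $\mathcal E=\mathcal O^r$ there are thus $r\binom n2=h^2(T_0,K\otimes\mathcal E)$ negative eigenvalues.

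### (b) A non-Kähler fourfold

Let $M\in SL_3(\mathbb Z)$ be the companion matrix of $x^3-x-1$. Its eigenvalues are distinct and not rational, and two of them are not real. Let $Q$ be the spectral projection for a non-real eigenvalue, and put $J=Q-\bar Q$. Then $JM=MJ$ and $\operatorname{tr}(J\bar J)=-2$.

The matrix $M$ acts on each three-dimensional torus $T_{tJ}$. For small $t\in\mathbb C$, set
$$X_t=(T_{tJ}\times\mathbb C^*)\big/\big((z,\zeta)\sim(Mz,2\zeta)\big),\qquad\mathcal E=\mathcal O .$$
The form $dz^1\wedge dz^2\wedge dz^3\wedge d\zeta/\zeta$ trivializes $K_{\mathcal X/S}$. Its squared norm is a constant times $\det(1-|t|^2J\bar J)$. So $E$ is a line bundle with curvature $-2$ at $t=0$.

Now consider the fibration $f:X_0\to\mathbb C^*/2^{\mathbb Z}$. The bundles $R^1f_*\mathcal O$ and $R^2f_*\mathcal O$ are sums of flat line bundles. Their multipliers $c$ are eigenvalues of $M$ or $M^{-1}$.

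A section of such a line bundle is a holomorphic function with $\phi(2\zeta)=c\,\phi(\zeta)$. Since $c\notin2^{\mathbb Z}$, its Laurent series vanishes. These line bundles have degree zero on an elliptic curve, so $h^1=h^0=0$. The Leray spectral sequence gives
$$H^2(X_0,K_{X_0})=H^2(X_0,\mathcal O)=0 .$$

For $n>4$, multiply the family by $\mathbb P^{n-4}$ and take $\mathcal E=K_{\mathbb P^{n-4}}^{-1}$ with the Fubini–Study metric.

### (c) Nakano semipositivity cannot be weakened

Put $N=n+m$. Choose $\mathcal A$ ample on $S$, and $\mathcal L$ very ample on $\mathcal X$ with $\mathcal L\otimes p^*\mathcal A^{-1}$ ample. Choose a finite map $f:\mathcal X\to\mathbb P^N$ with $f^*\mathcal O(1)=\mathcal L$.

For the Fubini–Study metric, the Nakano form of $\Omega^1_{\mathbb P^N}(N)$ on $\Psi\in T\otimes\Omega^1$ is
$$(N-1)|\Psi|^2-|\operatorname{tr}\Psi|^2 .$$
It is nonnegative when $\operatorname{rank}\Psi\le N-1$. Hence
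$$\mathcal E=f^*\Omega^1_{\mathbb P^N}(N)\otimes\mathcal L\otimes p^*\mathcal A^{-1}$$
is $(N-1)$-positive. Since $n\le N-1$, it is Nakano positive on the fibres. So the higher direct images of $F$ vanish and $h^0(X_t,F)$ is constant.

The trace map makes $K_{\mathbb P^N}$ a direct summand of $f_*K_{\mathcal X}$. Therefore
$$H^1(S,K_S\otimes E\otimes\mathcal A)=H^1\big(\mathcal X,K_{\mathcal X}\otimes f^*\Omega^1_{\mathbb P^N}(N+1)\big)\supset H^1(\mathbb P^N,\Omega^1)\ne0 .$$
By Nakano's vanishing theorem, $E$ has no Nakano semipositive metric.

In particular, with Demailly's definition, $m$-positivity does not pass from $\mathcal E$ to $E$. The assertion for general $k$ in Theorem 1 of the arXiv version of [Va] thus needs a stronger hypothesis. It is not used in this paper.

### (d) A flat direct image with varying fibres

Let $G=\mathrm{Gr}(4,8)$ in its Plücker embedding. Then $\dim G=16$, $K_G=\mathcal O(-8)$, $h^0(\mathcal O(1))=70$ and $h^0(T_G)=63$. Let $\mathcal X\to S$ be the family of smooth hyperplane sections. Let $\mathcal E$ be the pull-back of $\Lambda^{15}T_G=\Omega^1_G(8)$ with its invariant metric.

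*Positivity.* Identify a tangent space of $G$ with $\mathbb C^4\otimes\mathbb C^4$. The curvature of $T_G$ is
$$R_{i\alpha,\overline{j\beta},k\gamma,\overline{l\epsilon}}=\delta_{ij}\delta_{kl}\delta_{\alpha\epsilon}\delta_{\gamma\beta}+\delta_{il}\delta_{kj}\delta_{\alpha\beta}\delta_{\gamma\epsilon}. \tag{10}$$
So the Nakano form of $\Omega^1_G(8)$ on $\Psi\in\operatorname{End}(\mathbb C^4\otimes\mathbb C^4)$ is
$$8|\Psi|^2-|\operatorname{tr}_1\Psi|^2-|\operatorname{tr}_2\Psi|^2,$$
where $\operatorname{tr}_1$ and $\operatorname{tr}_2$ are the partial traces.

By Cauchy–Schwarz, $|\operatorname{tr}_k\Psi|^2\le4|\Psi|^2$, and equality holds for both $k$ only when $\Psi$ is scalar. A nonzero scalar has rank $16$, so it does not lie in $T_X\otimes\Omega^1_G$. Thus $\mathcal E$ is Nakano semipositive, and Nakano positive on each fibre.

*Flatness.* The bundle $\Omega_G^1(1)$ is irreducible and homogeneous, so it would be globally generated if it had a nonzero section. On a line $\ell\subset G$ it has the quotient $\Omega^1_\ell(1)=\mathcal O(-1)$. Hence $H^0(G,\Omega^1_G(1))=0$.

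By adjunction, $F|_X=\Omega^1_G(1)|_X$. The sequence
$$0\to\Omega^1_G\to\Omega^1_G(1)\to F|_X\to0$$
gives $h^0(X,F)\le h^1(G,\Omega^1_G)=1$.

The inclusions $\Lambda^{15}T_{X_t}\to\Lambda^{15}T_G$ define a nowhere vanishing holomorphic section of $E$. Its squared norm is a fixed multiple of the volume of $X_t$, which is constant. So $E$ is a flat line bundle.

*Variation.* By (10), the Nakano form of $T_G$ is at least $-2|\cdot|^2$. Hence $T_G(7)$ is Nakano positive and $H^1(G,T_G(-1))=0$. It follows that $h^0(X,T_G|_X)\le63$.

The Kodaira–Spencer map is the coboundary $H^0(X,N_{X/G})\to H^1(X,T_X)$. Its source has dimension $69$, and its kernel is the image of $H^0(X,T_G|_X)$. So its rank is at least $6$ at every point of $S$.

### (e) A non-scalar lift

On $\mathbb P^1\times\mathbb C$, give $\mathcal E=\mathcal O(2)\oplus\mathcal O(2)$ the diagonal metric with weights $2\log(1+|z|^2)$ and $2\log(1+|z+t|^2)$. The hypotheses of Theorem 4 hold, $E=\mathcal O^2$ has a constant metric, and
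$$V=\partial_t-\operatorname{diag}(0,1)\,\partial_z .$$
The metric on the fibre is projectively flat only for $t=0$. So $(\mathcal X,\mathcal E,h)$ is not a product near $t=0$. ∎
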